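\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\T{\mathcal{T}}
\def\e{\varepsilon}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Non-minimal directions of the wind-tree model]{The non-minimal directions of the generic Ehrenfest wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Baire generic wind-tree configuration, the directions in which the billiard is not minimal form a set of Hausdorff dimension zero. This set is nevertheless uncountable in every arc, so the absence of saddle connections does not imply minimality. We also bound the dimension of the non-uniquely ergodic directions, and prove local density of periodic points without a rationality assumption.
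\end{abstract}
\maketitle

\section{Introduction}

The wind-tree model of P.~and T.~Ehrenfest \cite{EhEh} is the billiard in the plane outside infinitely many equal, parallel squares. Its periodic version has been studied by means of Teichm\"uller dynamics. In almost every direction it is recurrent \cite{AvHu}, diffuses at rate $2/3$ \cite{DeHuLe}, and is not ergodic \cite{FrUl}.

For aperiodic configurations one can ask what is typical in the sense of Baire. Troubetzkoy proved generic recurrence in one such model \cite{Tr}. M\'alaga Sabogal and Troubetzkoy \cite{MT1} then considered configurations with one tree in each cell of the square lattice. They showed that the generic table is minimal for a dense $G_\delta$ set of directions of full measure, and that its periodic points are locally dense if the size of the trees is rational. They later obtained ergodicity \cite{MT2} and, in a larger space of configurations, infinite ergodic index \cite{MT3} and unique ergodicity \cite{MT4}. They note that the last result also holds in the lattice model. All these theorems concern almost every direction. As far as we know, nothing more has been proved about the size of the exceptional set.

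In a compact rational polygon every direction without a saddle connection is minimal, so there are only countably many exceptions. This is the statement one would most like to have for the generic wind-tree. We show that the non-minimal directions have Hausdorff dimension zero, and that the statement is nonetheless false: every arc contains a Cantor set of non-minimal directions without saddle connections. We also strengthen the results on unique ergodicity and on periodic points.

The upper bounds come from approximation by compact tables, a method which goes back to Katok and Zemlyakov \cite{KaZe}. We use the rings of trees of \cite{MT1}, and we control either the past or the future of each point as in \cite{MT4}. The main work is the construction of non-minimal directions. We build a compact invariant subsurface bounded by a single saddle connection, and then enlarge it repeatedly by joining it to a reflected copy of itself through a thin channel. Nested invariant subsurfaces were used by Aulicino \cite{Au} and Tahar \cite{Ta} to study accumulation of saddle connection directions in finite genus, where such a process has to stop. Passing to limits of directions which split a surface is also the usual way to find non-ergodic directions, see for example \cite{ChMa}.

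Section \ref{secres} contains the statements and Section \ref{secnot} the notation. Minimality and unique ergodicity are proved in Section \ref{secmin}, and escape orbits are found in Section \ref{secesc}. Section \ref{secnon} constructs the non-minimal directions and Section \ref{secper} treats periodic points. Section \ref{secgen} discusses an extension and what is left open. The known results on compact tables that we use are stated in Appendix \ref{secapp}.

\section{Statements of results}\label{secres}

We work in the setting of \cite{MT1}. Fix $r\in[1/4,1/2)$ and let $\A=[r,1-r]^2$. A \emph{configuration} $g\in\A^{\Z^2}$ places in each \emph{cell} $t+[0,1]^2$, $t\in\Z^2$, a square \emph{tree} with center $t+g_t$ and with horizontal and vertical sides of length $2r$. The space of configurations has the product topology. The table $B^g$ is the complement of the interior of the union of the trees.

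An orbit with initial direction $\theta$ takes at most four directions, determined by the \emph{slope} $s=|\tan\theta|$. The phase space $\Omega^g$ of the billiard flow in the direction $\theta$ consists of four copies of $B^g$, glued by the law of reflection. Orbits stop at corners, and a \emph{saddle connection} is an orbit from a corner to a corner. Horizontal and vertical directions are always counted as exceptional.

The flow is \emph{minimal} if every orbit is dense, including the orbits which begin or end at a corner. This implies minimality of the billiard map in the sense of \cite{MT1}. The flow is \emph{uniquely ergodic} if every invariant Radon measure carried by the bi-infinite orbits is a multiple of area. An \emph{escape orbit} is an infinite half-orbit which eventually leaves every compact set for good. Periodic points are \emph{locally dense} if each point of some $G_\delta$ subset of $\partial B^g$ of full length has a dense set of periodic directions among those pointing into the table.

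\begin{theorem}\label{t1}
There is a dense $G_\delta$ set $\G$ of configurations with pairwise disjoint trees such that the following hold for every $g\in\G$.
\begin{enumerate}[i)]
\item Outside a meagre set of directions of Hausdorff dimension $0$, the flow is minimal and has forward and backward escape orbits.
\item Every arc contains a Cantor set of directions without saddle connections in which the flow has a non-empty invariant open set whose complement has positive area. These directions are neither minimal nor ergodic.
\item The directions which are not uniquely ergodic form a meagre set of Hausdorff dimension at most $1/2$. If $r$ is rational, the dimension is $0$.
\item Periodic points are locally dense, whether or not $r$ is rational.
\end{enumerate}
\end{theorem}

The good directions can be prescribed in advance. Let $\K=\mathbb Q(r)$, a countable field.

\begin{theorem}\label{t2}
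Let $D\subset(0,\infty)\setminus\K$ be a countable union of compact sets. For a dense $G_\delta$ set of configurations the flow is minimal for every slope in $D$. If $r$ is rational, it is also uniquely ergodic for every slope in $D$.
\end{theorem}

The irrational non-Liouville numbers form a countable union of compact sets. Also, a countable set lies in a $G_\delta$ set which is null for any given Hausdorff measure. Hence we get two corollaries.

\begin{corollary}
If $r$ is rational, the generic table is minimal and uniquely ergodic for every irrational slope which is not a Liouville number.
\end{corollary}

\begin{corollary}
Given any gauge function, the non-minimal directions of the generic table have measure zero for the corresponding Hausdorff measure.
\end{corollary}

By Theorem \ref{t1}.ii), the last conclusion cannot be improved to countability.

\section{Notations and preparatory remarks}\label{secnot}

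Put $\rho=2r$ and $w=1-\rho\in(0,1/2]$. Each coordinate of a tree ranges over an interval of length $w$. We label the four directions by the signs of their coordinates, so that $\Omega^g$ does not depend on the slope. A \emph{box} is a rectangle made of cells, and \emph{column} $M$ is the strip $M\le x\le M+1$.

Following \cite{MT1}, a configuration is \emph{tactful} if each tree lies in the interior of its cell. The tactful configurations form a dense $G_\delta$ set $\T$.

A \emph{polygon} will always be a compact region with connected interior, bounded by finitely many horizontal and vertical segments. Every corner of a tree on its boundary counts as a vertex. If two trees inside it meet corner to corner, the common point counts as two right-angled vertices.

We recall the rings of \cite{MT1}. The \emph{level} of the cell with center $(x,y)$ is the integer $|x|+|y|$. To form the \emph{$N$-ring}, push each tree of level $N$ into the corner of its cell farthest from the origin, and each tree of level $N+1$ into the nearest corner. Since $\rho\ge1/2$, consecutive trees touch and form a closed wall. Trees of level less than $N$ are \emph{inner}, and those of level greater than $N+1$ are \emph{outer}.

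We call a configuration \emph{$N$-ringed} if it contains the $N$-ring and its inner trees have rational centers and lie in the interiors of their cells. The part of the table inside the wall is then a polygon with vertices in $\K^2$. Only countably many polygons arise in this way. For each $N_0$, the configurations which are $N$-ringed for some $N\ge N_0$ are dense.

An orbit segment is \emph{regular} if it meets no corner. Its \emph{itinerary} is the sequence of sides it hits. A regular segment varies continuously, with the same itinerary, under small changes of the initial point, the slope and the configuration.

Let $\tau$ be a saddle connection or a periodic orbit of slope $s$, and let $X(\tau)$ and $Y(\tau)$ be the total horizontal and vertical distances it covers. Then
\begin{equation}\label{eXY}
s=Y(\tau)/X(\tau),\qquad |\tau|=X(\tau)\sqrt{1+s^2}.
\end{equation}
The number $Y(\tau)$ is twice the sum of the heights of the local maxima of $y$ along $\tau$, minus twice the corresponding sum for the local minima, with endpoints counted with half weight. The same holds for $X(\tau)$ and $x$. We draw three consequences.

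First, in a polygon with vertices in $\K^2$ every saddle connection with $0<s<\infty$ has $s\in\K$.

Second, for a fixed itinerary $X(\tau)$ is an affine function of the abscissae of the trees and $Y(\tau)$ is an affine function of their ordinates, with integer linear parts. By unfolding, a periodic orbit persists under small changes of the configuration, with slope given by \eqref{eXY}. So does a saddle connection whose endpoints are corners belonging to one tree only.

Third, the derivative of $Y(\tau)$ with respect to the ordinate of a tree $V$ is $-2\nu_V(\tau)$. Here $\nu_V(\tau)$ is the number of collisions with the top of $V$, minus the number of collisions with the bottom of $V$, plus a term $\pm1/2$ for each endpoint on $V$. The sign is $+$ if the endpoint is a local minimum of $y$ along $\tau$.

\section{Proof of minimality and unique ergodicity}\label{secmin}

We prove Theorem \ref{t2} and parts i) and iii) of Theorem \ref{t1}, except for the escape orbits.

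\begin{proof}[Proof of minimality]
Let $C_n(g)$ be the compact set of phase points at distance at most $n$ from the origin and at least $1/n$ from every tree. Call a pair $(g,s)$ \emph{$n$-good} if each $x\in C_n(g)$ is the initial or the final point of a regular orbit segment which passes at distance less than $1/n$ from every point of $C_n(g)$, with the same direction as that point.

The set of $n$-good pairs is open. Indeed, suppose that $(g,s)$ is $n$-good, that $(g_k,s_k)\to(g,s)$, and that the condition fails at $x_k\in C_n(g_k)$. Along a subsequence $x_k\to x\in C_n(g)$. The segment provided for $x$ continues to regular segments at $x_k$, and each of these stays at distance at least $1/n$ from some $y_k\in C_n(g_k)$. A limit point of $(y_k)$ lies in $C_n(g)$ and contradicts the choice of the segment.

Write $D$ as an increasing union of compact sets $D_n$. By compactness,
$$\G_n=\{g:\ (g,s)\text{ is $n$-good for all }s\in D_n\}$$
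is open. Let $f$ be $N$-ringed, with $N$ so large that the wall encloses $C_n(f)$. The corresponding polygon has no saddle connection of slope $s\in D$. So each of its phase points has an infinite half-orbit, which is dense in the phase space of the polygon by Theorem \ref{tA}.a). Hence $f\in\G_n$, and $\G_n$ is dense.

Let $g\in\T\cap\bigcap_n\G_n$. Every orbit contains a point which lies in $C_n(g)$ for all large $n$. Thus $s$ is minimal whenever $(g,s)$ is $n$-good for infinitely many $n$. These slopes form a $G_\delta$ set containing $D$, which proves the first claim of Theorem \ref{t2}. For Theorem \ref{t1}.i), let $D$ be the complement of a $G_\delta$ set of Hausdorff dimension $0$ containing $\K$. Then $D$ is dense, so the minimal slopes are also residual.
\end{proof}

\begin{proof}[Proof of unique ergodicity]
Suppose in addition that every slope in $D$ is uniquely ergodic in each of the countably many ringed polygons. If $r$ is rational this is automatic, by Theorem \ref{tA}.b). For general $r$ the same theorem shows that the slopes to be avoided have dimension at most $1/2$. They lie in a $G_\delta$ set of dimension at most $1/2$, and we let $D$ be its complement.

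Fix continuous compactly supported functions $\psi,h_1,h_2,\dots$ on four copies of $\R^2$, such that $\psi\ge0$ is positive over one whole cell and the $h_j$ distinguish Radon measures. Let $\mu^g$ be area on $\Omega^g$, and put $c_j(g)=\mu^g(h_j)/\mu^g(\psi)$. This is a continuous function of $g$. Strengthen the definition of an $n$-good pair by requiring that the segment $\gamma$ has length greater than $n$ and satisfies
\begin{equation}\label{eHopf}
\Big|\int_\gamma h_j-c_j(g)\int_\gamma\psi\Big|<\frac1n\int_\gamma\psi\qquad(j\le n).
\end{equation}
The condition is still open. It holds for $s\in D$ and $N$-ringed configurations with $N$ large, because infinite half-orbits equidistribute in the polygon. As before, for generic $g$ there is a $G_\delta$ set of slopes containing $D$ for which $(g,s)$ is $n$-good infinitely often.

Fix such a pair and a non-zero invariant Radon measure $m$. All orbits are dense, so $\psi$ has infinite integral along every bi-infinite orbit. Since $\psi\in L^1(m)$, the flow is conservative for $m$, and $m(\psi)>0$. By Hopf's ratio ergodic theorem, the ratios $\int h_j/\int\psi$ along forward and backward orbit segments converge $m$-almost everywhere to one invariant function $R_j$, with $m(R_j\psi)=m(h_j)$. The boundary is transverse to the flow and so has measure zero. For any other point, \eqref{eHopf} holds for infinitely many $n$ in at least one of the two directions of time. Hence $R_j=c_j(g)$ almost everywhere, and $m$ is a multiple of $\mu^g$.
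\end{proof}

\section{Proof of the existence of escape orbits}\label{secesc}

We show that escape orbits exist for every tactful configuration and every minimal slope. The argument adapts Gottschalk's \cite{Go} to flows with singular points.

\begin{proof}
By minimality there is no saddle connection. Let $O$ be the set of phase points over an open disc whose closure meets no tree. Take phase points tending to infinity. Their orbits meet $O$, and $O$ is invariant under reversal of the velocity. So there are forward orbit segments which start at points $x_k\in\partial O$, avoid $O$, and have lengths tending to infinity. We may assume that $x_k\to x$.

If the forward orbit of $x$ is infinite, it avoids $O$. Otherwise it ends at a corner. Along a subsequence the orbits of the $x_k$ pass this corner on the same side, and then converge to an orbit issuing from the corner. That orbit is infinite and avoids $O$.

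In both cases we have an infinite forward half-orbit avoiding $O$. If its $\omega$-limit set were non-empty, it would contain a point which is not a corner, and hence the whole orbit of that point. This orbit meets $O$, a contradiction. So the half-orbit escapes. Reversing time gives a backward escape orbit.
\end{proof}

\section{Proof of the existence of non-minimal directions}\label{secnon}

Exchanging the two coordinates is a homeomorphism of the space of configurations which replaces $s$ by $1/s$. We therefore consider only slopes $s<1$.

\subsection{Traps}
Let $Q^g$ be the surface obtained by gluing two copies of $B^g$ along their boundaries. Foliate one copy by lines of slope $s$ and the other by lines of slope $-s$. Then $Q^g$ is the quotient of $\Omega^g$ by reversal of the velocity, and the leaves are the unoriented billiard orbits. For a polygon $P$ we define $Q(P)$ in the same way.

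At a corner belonging to one tree only, the total angle is $3\pi$. Three leaves, called \emph{prongs}, end there, and consecutive prongs make an angle $\pi$. At a right-angled vertex the total angle is $\pi$ and there is one prong.

\begin{definition}
A \emph{trap} of slope $s$ is a compact subsurface $T\subset Q^g$ whose boundary is a single saddle connection $\sigma$ of slope $s$, joining a three-pronged corner to itself, such that the angle of $T$ at this corner is $\pi$. The third prong of the corner is the \emph{tail} of $T$.
\end{definition}

No leaf of slope $s$ can leave $T$. The tail lies outside $T$ and bisects the exterior angle.

\begin{lemma}\label{lstable}
Let $T$ be a trap of $f$, with boundary $\sigma$. Suppose that $T$ covers no point where two trees touch, except possibly one corner-to-corner contact whose two vertices are both in the interior of $T$. Then every tactful $g$ close to $f$ has a trap $T(g)$ whose boundary is the continuation of $\sigma$. Outside any given neighborhood of $\sigma$ and of the boundaries of the trees, $T(g)$ coincides with $T$ once $g$ is close enough to $f$.
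\end{lemma}

\begin{proof}
The saddle connection $\sigma$ continues to a saddle connection $\sigma(g)$ which uses the same two prongs. It is a simple closed curve.

Work over a box containing $T$ in its interior, and remove small neighborhoods of the sets where trees of $f$ touch. What remains of $Q^f$ is identified with the corresponding part of $Q^g$ by a homeomorphism close to the identity. Under this identification $\sigma(g)$ lies in a thin annulus around $\sigma$ and is homotopic to $\sigma$ there. So it separates the two boundary circles of the annulus. By hypothesis, the boundary of each removed neighborhood lies entirely inside $T$ or entirely outside $T$. Hence, however these neighborhoods are filled in, $\sigma(g)$ bounds a compact subsurface with the stated properties.
\end{proof}

We want to lead the tail of a trap far away and use it to build a larger trap. The difficulty is that other saddle connections might confine the tail, and might stay parallel to $\sigma$ under all perturbations. The next notion excludes this.

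\begin{definition}
Let $g$ be tactful, and let $T$ be a trap of slope $s$ with boundary $\sigma$, lying over the interior of a box $\Lambda$. Let $V$ be a tree in $\Lambda$ with $\nu_V(\sigma)\ne0$. We say that $T$ is \emph{isolated} by $(\Lambda,V)$ if, in every polygon $P$ with $P\cap\Lambda=B^g\cap\Lambda$, every saddle connection $\tau$ of slope $s$ not contained in $T$ satisfies
$$\frac{\nu_V(\tau)}{|\tau|}\ne\frac{\nu_V(\sigma)}{|\sigma|}.$$

A \emph{family} consists of a pair $(\Lambda,V)$, an open set $\U\subset\T$, and traps $T(g)$, $g\in\U$, which are isolated by $(\Lambda,V)$ and vary as in Lemma \ref{lstable}. We require that $\U$ is defined by restricting the centers of the trees of $\Lambda$ to open rectangles with rational vertices.
\end{definition}

A trap is determined by the corner and the itinerary of its boundary, so there are countably many families.

\begin{definition}
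An orbit is \emph{aimed at column $M$} if it stays in $\{x<M\}$, meeting no corner after its start, until it crosses $x=M$ moving up and to the right, along a line which reaches an integer height at an abscissa $M+u$ with $w/2<u<w$.
\end{definition}

This is an open condition.

\subsection{Steering orbits}
We steer orbits along the line $y=-1$, using the two rows of trees next to it. In this subsection heights are measured by $v=(y+1)/s$, so that orbits have slope $\pm1$. Put $W=w/s>w$.

In a given column, the bottom of the upper tree can be put at any height $p_+\in[0,W]$, and the top of the lower tree at any height $-p_-\in[-W,0]$. Consider a zigzag which crosses the column between these two heights and reaches them only in the interior of the column. Suppose that its upper turning points lie in an interval shorter than $\rho$, and likewise its lower ones. Then the two trees can be placed so that the zigzag is a regular orbit.

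We will also use the fact that, if $A>B>0$, then $A/j\in(B,2B]$ for some integer $j\ge1$.

\begin{lemma}\label{lcol}
Let $d,u\in[0,w)$ with $d+u\le w$. Suppose that an orbit enters the column $0\le x\le1$ from the left along the line $v=x+d$. Then the two trees can be placed so that it leaves to the right along the line $v=x-1-u$.
\end{lemma}

\begin{proof}
Choose $j$ such that $\lambda=(1+d+u)/j$ lies in $(w+d+u,\,2(w+d+u)]$. Then $d+u<\lambda/2\le2w$, so we can write $\lambda/2=p_++p_-$ with $p_+\in(d,w]$ and $p_-\in(u,w]$. The zigzag between the heights $-p_-$ and $p_+$ has period $\lambda$, and $j$ periods lead from $(-d,0)$ to $(1+u,0)$. Its first turning point is at $x=p_+-d>0$ and its last at $x=1+u-p_-<1$. The turning points of each kind span a length $(j-1)\lambda=1+d+u-\lambda<\rho$.
\end{proof}

The $N$-ring contains the two trees
$$[N-\rho,N]\times[-1,-w]\quad\text{and}\quad[N,N+\rho]\times[-\rho,0].$$
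Move the second one to the right by a small rational number $\eta>0$. This opens exactly one gap in the wall. We call the segment $[N,N+\eta]\times\{-\rho\}$ the \emph{door}. The wall, the door and the inner trees bound a polygon, and we count both ends of the door among its vertices.

\begin{lemma}\label{ldoor}
Let $s\in(0,1)$ and $\delta>0$. One can choose $\eta$, the outer trees and an integer $M>N+1$ with the following property. Every orbit of slope $s$ which leaves through the interior of the door is aimed at column $M$, along a line which meets $y=-1$ at an abscissa within $\delta$ of $M+3w/4$.
\end{lemma}

\begin{proof}
Measure $x$ from $N$. An orbit which crosses the door moving left is reflected at once by the first of the two trees above. So all the orbits in question continue down and to the right, at distance $O(\eta)$ from the \emph{model orbit} which starts at $(x,v)=(0,W)$. In the first column the upper tree is the displaced wall tree, whose bottom is $[\eta,\eta+\rho]\times\{W\}$. All the other trees used below are outer trees. We first bring the model orbit to a lattice point, moving upwards.

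If $W<1$, choose $j$ with $\lambda=(1+W)/j\in(2W,4W]$, and take $p_-=\lambda/2-W$ in the first column. The upper turning points are at $x=i\lambda$ with $0<i<j$. They lie in $(0,1-W)\subset(0,\rho)$, and hence on the wall tree if $\eta$ is small. The lower turning points lie in $(W,1)$, an interval shorter than $\rho$. The model orbit passes upwards through $(1,0)$.

If $W\ge1$, let $j=\lfloor W\rfloor+1$. In the first $j$ columns take $p_+=W$ and $p_-=(j-W)/2\in(0,1/2]$. The model orbit turns once, at $x=j-p_-$, and passes upwards through $(j,0)$.

In the next column apply Lemma \ref{lcol} with $d=0$ and $u=3w/4$. None of these choices depends on $\eta$, so the lemma follows by taking $\eta$ small.
\end{proof}

\subsection{The first trap}

\begin{lemma}\label{lseed}
Let $\U\subset\T$ be open and non-empty, and let $J\subset(0,1)$ be an open interval. There are arbitrarily large $M$ for which some $g\in\U$ has a trap with slope in $J$, lying over $\{x<M\}$, whose tail is aimed at column $M$.
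\end{lemma}

\begin{proof}
We may assume that $\U$ restricts only the trees in a box $\Lambda$. Fix $s\in J\setminus\K$ and a large $N$. Outside $\Lambda$ and away from the wall, push two diagonally adjacent inner trees together so that they meet corner to corner. Give the other inner trees rational centers, keeping them in the interiors of their cells and in positions allowed by $\U$. Apply Lemma \ref{ldoor} with $\delta=w/1000$.

The polygon closed by the door has its vertices in $\K^2$, so it has no saddle connection of slope $s$. By Theorem \ref{tA}.a), the prongs of the two right-angled vertices at the contact both reach the door. In the table they continue, and are aimed at the same column. They arrive along different lines, since followed backwards they end at different vertices. Let $2a$ be the vertical distance between these lines; then $0<a<s\delta$.

Translate the coordinates so that this column is $0\le x\le1$ and the lattice line $y=-1$ becomes $y=0$. Label each line of slope $s$ by its height above the line midway between the two prongs. Let $(x_0,a/2)$ be the point of the middle line at height $a/2$, so that $|x_0-3w/4|<2\delta$. Let $h\in(a/2,a)$. Place the two trees of the column next to $y=0$ as follows. The upper tree $U$ has its lower left corner at $(u',a/2)$, where $|u'-2w/3|<\delta$. The lower tree $V$ has its upper left corner at $z=(x_0,a/2-h)$.

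An orbit arriving with label $\xi$, where $h<|\xi|\le2a$, hits the left side of $V$ and the bottom of $U$, in one order or the other, and goes back with label $-\xi$. So the two prongs, whose labels are $\pm a$, join to form one leaf $\gamma$ between the two right-angled vertices. This leaf does not depend on $h$.

A leaf at a small vertical distance $t$ from $\gamma$ runs along one side of $\gamma$, turns around an endpoint, and comes back along the other side. Thus it is closed. If $h$ is close enough to $a$, these leaves are regular for $0<t<a-h$, while the one with $t=a-h$ meets the corner $z$ once and no other corner. Together with $\gamma$ they form a trap. It contains both vertices of the contact in its interior, and covers no other point where trees touch.

The tail starts at $z$, moving up and to the right, and bounces between $U$ and $V$. Choose $u'$ so that it misses the lower right corner of $U$. The tree $V$ extends about $w/12$ further to the right than $U$. So the tail leaves the column moving upwards, along a line which meets $y=0$ at $x=1-d$ with $|d-w/3|<3\delta$. Apply Lemma \ref{lcol} in the next column, with $u=3w/5$. The tail is then aimed at the column after that. Finally, Lemma \ref{lstable} allows us to perturb the trees outside $\Lambda$ so that the configuration becomes tactful.
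\end{proof}

\subsection{Leading out the tail}

\begin{lemma}\label{ltail}
Consider a family of traps $T(g)$, $g\in\U$, with slopes in $(0,1)$, and a non-empty open set $\U'\subset\U$. There are arbitrarily large $M$ such that, for some $g\in\U'$, the tail of $T(g)$ is aimed at column $M$.
\end{lemma}

\begin{proof}
Let $(\Lambda,V)$ be the pair belonging to the family. We may assume that $\U'$ restricts finitely many trees. Take $N$ so large that these trees and those of $\Lambda$ are inner. Choose the inner trees in the interiors of their cells, in positions allowed by $\U'$, so that the coordinates of their centers are algebraically independent over $\K$. This determines the trap $T$, its boundary $\sigma$ and its slope $s$. Apply Lemma \ref{ldoor}, and let $P$ be the polygon closed by the door.

Let $\tau$ be a saddle connection of slope $s$ in $P$. Then
$$Y(\tau)X(\sigma)=Y(\sigma)X(\tau).$$
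Both sides are polynomials over $\K$ in the coordinates of the inner trees, so this is an identity of polynomials. Differentiating with respect to the ordinate of $V$ gives $\nu_V(\tau)X(\sigma)=\nu_V(\sigma)X(\tau)$. By \eqref{eXY} we get $\nu_V(\tau)/|\tau|=\nu_V(\sigma)/|\sigma|$. Since $T$ is isolated, $\tau\subset T$.

Thus $Q(P)\setminus T$ meets no saddle connection of slope $s$, and in particular the tail is infinite in $P$. The set $Q(P)\setminus T$ is connected, because $Q(P)$ and $\partial T$ are connected. By Theorem \ref{tA}.a) the tail is dense in it. So the tail reaches the door, and in the table it is aimed at column $M$. A small perturbation of the wall and of the outer trees makes the configuration tactful and preserves this property.
\end{proof}

\subsection{Doubling a trap}

\begin{lemma}\label{ldouble}
Let $g$ be tactful. Let $T$ be a trap of slope $s<1$ lying over $\{x<M\}$, whose tail is aimed at column $M$. For all large $k$ there are a tactful configuration $g_k$, equal to $g$ in $\{x<M\}$, and a trap $T_k\supset T$ of slope $s$ for $g_k$, such that
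\begin{enumerate}[i)]
\item the area of the part of $T_k\setminus T$ over $\{x<M\}$ tends to $0$ as $k\to\infty$;
\item $T_k$ belongs to a family, whose distinguished tree $V$ lies in column $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The configuration.} Move the origin to the point of abscissa $M+1/2$ on the lattice line at which the tail is aimed. The column becomes $|x|\le1/2$. The tail arrives along the line $y=s(x+m)$, where $m=1/2-u>0$.

The map $(x,y)\mapsto(-x,-y)$ permutes the cells. Fill $\{x>1/2\}$ with the image of the configuration in $\{x<-1/2\}$. This produces a copy $T^*$ of $T$, whose tail arrives along $y=s(x-m)$. Put $\e=ms/(2k)$, and place in the two cells next to the origin the trees
\begin{align*}
V&=[-m,\,-m+\rho]\times[-\e-\rho,\,-\e],\\
U&=[m-\e/s-\rho,\,m-\e/s]\times[\e,\,\e+\rho].
\end{align*}
Since $u<w$, they lie in the interiors of their cells for large $k$. This defines $g_k$. The tree $U$ extends beyond $V$ on the left by more than $2u-w>0$, and $V$ extends beyond $U$ on the right by the same amount. Let $z$ be the upper left corner of $V$ and $z'$ the lower right corner of $U$. The \emph{channel} is the rectangle with diagonal $zz'$, without its vertical sides (see Figure \ref{fig1}).

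\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[fill=black!10] (-1,-1.2) -- (-1,-0.125) -- (2,-0.125) -- (2,-1.2);
\draw[fill=black!10] (-2.25,1.2) -- (-2.25,0.125) -- (0.75,0.125) -- (0.75,1.2);
\draw[thick] (-3,-1) -- (-0.75,0.125) -- (-0.25,-0.125) -- (0.25,0.125) -- (0.75,-0.125) -- (3,1);
\fill (-1,-0.125) circle (1.2pt);
\fill (0.75,0.125) circle (1.2pt);
\node at (-0.83,-0.33) {$z$};
\node at (0.55,0.37) {$z'$};
\node at (0.5,-0.75) {$V$};
\node at (-0.75,0.75) {$U$};
\node[left] at (-3,-1) {to $T$};
\node[right] at (3,1) {to $T^*$};
\end{tikzpicture}
\caption{The two tails joined through the channel.}\label{fig1}
\end{figure}

\emph{The new trap.} Label a line of slope $s$ on the left of the channel by its height at $x=-m$, and one on the right by its height at $x=m$. There are $\delta,\ell>0$, independent of $k$, for which the following statements hold when $k$ is large.

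\begin{enumerate}[(a)]
\item Let $0<|\xi|\le\delta$. An orbit which leaves the column to the left with label $\xi$ follows one side of the tail, then the outer side of $\partial T$, then the other side of the tail. It meets no corner, and returns to the column with label $-\xi$ after a length $\ell$. We call this an \emph{excursion}. The same holds on the right.
\item An orbit arriving from the left with label $\xi\in[-\delta,-\e)$ hits the left side of $V$ and then the bottom of $U$, and goes back with label $2\e-\xi$. An orbit leaving the channel to the left, and missing $z$, leaves the column with a label in $(-\e,3\e)$, after at most one more collision with $U$.
\item An orbit arriving from the left with label $\xi\in(-\e,\e]$ crosses the channel, hits $V$ exactly $k$ times, and leaves to the right with label $\xi$. The same holds for the prong of $z$ which enters the channel, with $\xi=-\e$.
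\end{enumerate}

Statement (a) holds because the tail makes an angle $\pi$ with each end of $\partial T$. Statement (b) follows by reflecting in the lines $x=-m$ and $y=\e$. For (c), the zigzag in the channel has period $4\e/s=2m/k$. Its $k$-th collision with $U$ is at $x=m-(3\e+\xi)/s$, to the left of $z'$. Its $k$-th collision with $V$ is at $x=m-(\e+\xi)/s$. It next reaches the height $\e$ at $x=m+(\e-\xi)/s$, to the right of $z'$.

By (c), the tails of $T$ and $T^*$ join to form one leaf. By (a) and (c), for $0<\xi<\e$ the labels $\pm\xi$ belong to one closed leaf, which goes around both $T$ and $T^*$. For $\xi=\e$ we get instead a saddle connection $\sigma'$ from $z$ to $z$, with angle $\pi$ on the side of the closed leaves. Let $T_k$ be the union of $T$, $T^*$ and all these leaves. It is a trap with boundary $\sigma'$, and
\begin{equation}\label{esigma}
\nu_V(\sigma')=2k,\qquad |\sigma'|=L:=2\ell+2\sqrt{1+s^2}.
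\end{equation}
The area of $T_k\setminus(T\cup T^*)$ is at most $\e L$, which proves i).

\emph{Nearby configurations.} Choose a box $\Lambda$ whose interior contains $T_k$, the excursions in (a), and all cells adjacent to the cell of $V$. Fix an integer $n$ with $n\ell>4L$, and put
$$\kappa=\tfrac12\min(w-u,\ 2u-w,\ 2m).$$
Take $k$ so large that $k>4L/\kappa$, $(2n+4)\e<\delta/2$ and $\e/s<\kappa/2$.

Let $\tilde g$ be a tactful configuration sufficiently close to $g_k$. Let $\tilde T$ be the continuation of $T_k$, with boundary $\tilde\sigma$ and slope $\tilde s$. We keep the names $U,V,z,z'$, and label lines of slope $\tilde s$ on the left as before.

Excursions with $\e/2\le|\xi|\le\delta$ keep their itineraries. They therefore act on labels by $\xi\mapsto c-\xi$ with $c$ small, and by time reversal $c$ is the same for both signs of $\xi$. Shift the labels so that $c=0$. Let $-e$ be the label of the line through $z$, and define $\beta$ so that $2e+\beta$ is twice the height of the channel. Then $e$ is close to $\e$ and $\beta$ is close to $2\e$. Statement (b) now says that orbits leave the channel with labels in $(-e,e+\beta)$, and that an orbit arriving with label $\xi\in[-\delta/2,-e)$ goes back with label $\beta-\xi$. The curve $\tilde\sigma$ crosses $x=-1/2$ with labels $\pm e$, and the leaves with labels in $[-e,e]$ lie in $\tilde T$.

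\emph{Isolation.} Let $P$ be a polygon which agrees with $B^{\tilde g}$ on $\Lambda$. Let $\tau$ be a saddle connection of slope $\tilde s$ in $P$, not contained in $\tilde T$. A \emph{passage} is a maximal piece of $\tau$ inside the channel. It runs the whole length of the channel.

Follow $\tau$ from the left end of a passage, away from the channel. This end is not $z$, because the only prong of $z$ entering the channel belongs to $\tilde\sigma$. So $\tau$ leaves the column with some label $\xi$, and $\xi\in(e,e+\beta)$ since $\tau$ is not in $\tilde T$. It comes back with label $-\xi<-e$, is turned away with label $\xi+\beta$, and the process repeats. By the choice of $k$, it makes at least $n$ excursions without meeting a corner or the channel.

Thus each passage is adjacent to a piece of $\tau$ of length at least $4L$ which contains no passage. Each point of $\tau$ lies in at most two such pieces, so there are at most $|\tau|/(2L)$ passages. The channel is shorter than $k$ periods of the zigzag, so each passage contains at most $k$ collisions with $V$.

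We bound the other contributions to $\nu_V(\tau)$. Apart from the sides of $U$ and $V$, the boundary of $P$ is at distance at least $\kappa$ from $V$. At a collision with a horizontal side of $V$ outside the channel, the straight segment of $\tau$ lying to the right of the collision misses $U$. It therefore has length at least $\kappa$, and there are at most $|\tau|/\kappa$ such collisions.

Finally, the abscissae of the four vertical sides of $U$ and $V$ differ by at least $\kappa$. If $\tau$ has an endpoint on $V$, the maximal piece from this endpoint on which $x$ is monotone thus has length at least $\kappa$. So the endpoints contribute at most $1\le|\tau|/\kappa$. Altogether,
$$\frac{|\nu_V(\tau)|}{|\tau|}\le\frac{k}{2L}+\frac2\kappa<\frac kL<\frac{\nu_V(\tilde\sigma)}{|\tilde\sigma|},$$
where the last inequality follows from \eqref{esigma}. Hence $\tilde T$ is isolated by $(\Lambda,V)$ for all $\tilde g$ in a neighborhood of $g_k$ which restricts only the trees of $\Lambda$. This proves ii).
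\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{t1}.ii)]
Fix an open interval $J$ with rational endpoints and $\overline J\subset(0,1)$. It suffices to show that every non-empty open subset of $\T$ contains a non-empty open set $\U_0$ whose generic element has the required Cantor set of slopes in $\overline J$.

By Lemmas \ref{lseed} and \ref{ldouble}, the given open set contains the domain $\U_0$ of a family $T_0(g)$ with slopes in $J$. After shrinking $\U_0$, and enlarging the box of the family, we can fix two closed discs $O$ and $E$ in one copy of the table such that, for all $g\in\U_0$, they meet no tree, $O$ lies in the interior of $T_0(g)$, and $E$ is disjoint from $T_0(g)$.

Call a family $T(g)$, $g\in\U$, \emph{admissible} if $\U\subset\U_0$ and for all $g\in\U$ its slope $s_T(g)$ lies in $J$, the interior of $T(g)$ contains $O$, and
\begin{equation}\label{earea}
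\area(T(g)\cap E)<\tfrac12\area(E).
\end{equation}
Let $S(g)$ be the set of slopes at $g$ of the admissible families whose domains contain $g$. It is non-empty for every $g\in\U_0$.

Fix an admissible family $T$ with domain $\U$ and an integer $n\ge1$. We claim that
$$\{g\in\U:\ 0<|s'-s_T(g)|<1/n\ \text{ for some }s'\in S(g)\}$$
is open and dense in $\U$. It is open because slopes vary continuously.

For density, let $\U'\subset\U$ be a non-empty open set which restricts finitely many trees. Apply Lemma \ref{ltail} with $M$ so large that these trees, the box of the family and the disc $E$ lie in $\{x<M\}$. Then apply Lemma \ref{ldouble}. We have $g_k\in\U'$, and $T_k$ satisfies \eqref{earea} for large $k$. On a small neighborhood of $g_k$ its continuations thus form an admissible family, with slopes within $1/n$ of $s_T$. Moving the new tree $V$ vertically changes the slope of this family, by \eqref{eXY} and \eqref{esigma}, and does not change $s_T$. This proves the claim.

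There are countably many families. By Baire's theorem, for generic $g\in\U_0$ the set $S(g)$ has no isolated point. Fix such a $g$. Then $\overline{S(g)}$ is a non-empty perfect subset of $\overline J$.

For a slope $s$, let $O_s$ be the union of the leaves which meet the interior of $O$, with corners omitted. This is a non-empty invariant open set. If $s\in S(g)$, then $O_s$ lies in the corresponding trap, so
\begin{equation}\label{elimit}
\area(O_s\cap E)\le\tfrac12\area(E).
\end{equation}
A point of $O_s\cap E$ is joined to the interior of $O$ by a regular segment, so it lies in $O_{s'}$ for all $s'$ close to $s$. By Fatou's lemma, \eqref{elimit} holds for all $s\in\overline{S(g)}$. For these slopes the preimage of $O_s$ in $\Omega^g$ is an invariant open set whose complement has positive area.

Only countably many slopes carry a saddle connection. Removing them from $\overline{S(g)}$ leaves an uncountable Borel set, which contains a Cantor set.
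\end{proof}

\section{Proof of local density of periodic points}\label{secper}

The rationality of $r$ is used in \cite{MT1} to apply Veech's theorem to ringed tables. We replace that theorem by a result of Vorobets, who proved the analogous density statement for interior points of compact rational polygons \cite[Theorem 1.7]{Vo}.

\begin{proof}[Proof of Theorem \ref{t1}.iv)]
Fix a side $I$ of the tree in a given cell, and identify it with $(0,\rho)$. Fix an open arc $J$ of directions which point into the table from $I$ and lie in one open quadrant. Let $A(g)\subset I$ be the set of points with a periodic direction in $J$. Periodic orbits persist and come in cylinders, so the set of pairs $(x,g)$ with $x\in A(g)$ is open. Hence $A(g)$ is open, and its length is lower semicontinuous in $g$.

Let $f$ be $N$-ringed, with $I$ on an inner tree. We show that $A(f)$ has full length. Choose a direction $\theta\in J$ which is ergodic in the ringed polygon. By Theorem \ref{tA}.c) there are periodic cylinders $Z_k$, with directions $\theta_k\to\theta$, each filling a proportion at least $c>0$ of the phase space of the polygon. Any weak $L^2$ limit of their indicator functions is invariant under the flow in the direction $\theta$, so it is a constant, at least $c$.

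Let $I'\subset I$ be a compact interval. Flow it for a fixed short time in the direction $\theta_k$. The proportion of the resulting parallelogram covered by $Z_k$ is $|Z_k\cap I'|/|I'|$, and these parallelograms converge as $k\to\infty$. It follows that $|A(f)\cap I'|\ge c|I'|$. By the Lebesgue density theorem, $A(f)$ has full length.

Thus $\{g:|A(g)|>\rho-1/n\}$ is open and dense. Intersect these sets over all $n$, all sides, and a countable basis of arcs. For $g$ in the intersection, the sets $A(g)$ belonging to a given side intersect in a $G_\delta$ set of full length, and each point of this set has a dense set of periodic directions.
\end{proof}

The set $\G$ of Theorem \ref{t1} is any dense $G_\delta$ subset of $\T$ contained in the residual sets found in Sections \ref{secmin}, \ref{secnon} and \ref{secper}.

\section{Generalizations}\label{secgen}

1) As in \cite{MT1}, one may allow empty cells, replacing $\A$ by the disjoint union of $\A$ and a point. Theorems \ref{t1} and \ref{t2} remain true with the same proofs. Indeed, a basic open set restricts finitely many cells, and all our rings, channels and reflected copies are built outside these cells.

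2) The assumption $r\ge1/4$ is needed to close the rings. We do not treat smaller trees with one tree per cell.

3) For irrational $r$ we do not know whether the bound $1/2$ in Theorem \ref{t1}.iii) can be replaced by $0$.

4) The invariant open sets of Theorem \ref{t1}.ii) may be dense. We leave open whether the generic table is topologically transitive in every direction without saddle connections.

\appendix
\section{Billiards in compact polygons}\label{secapp}

Let $P$ be a polygon in the sense of Section \ref{secnot}. Its phase space is a compact connected translation surface made of four copies of $P$, on which we mark all the vertices \cite{KaZe,MaTa}. We use the following known results.

\begin{theorem}\label{tA}
\begin{enumerate}[a)]
\item {\rm(\cite[\S11]{St}, \cite[\S1]{MaTa})} The closure of an infinite non-periodic half-orbit is the closure of an open set, and its boundary lies in a finite union of saddle connections of the same slope. If there is no saddle connection of a given slope, every infinite half-orbit of that slope is dense.
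\item {\rm(\cite{Ma}, \cite{Ve})} The slopes which are not uniquely ergodic form a set of Hausdorff dimension at most $1/2$. If the vertices of $P$ are rational, every irrational slope is uniquely ergodic. For a uniquely ergodic slope without saddle connections, every infinite half-orbit is equidistributed.
\item {\rm(\cite[Theorem 1.5]{Vo})} There is $c>0$ such that the periodic cylinders filling a proportion at least $c$ of the phase space have a dense set of directions.
\end{enumerate}
\end{theorem}

Part a) passes to the quotient $Q(P)$, which is how it is used in Lemma \ref{ltail}.

\end{document}
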